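\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{propositionalpha}[theoremalpha]{Proposition}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\noi}{\noindent}
\newcommand{\lra}{\longrightarrow}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Random Betti Tables by Deletion of Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setlength{\parskip}{.12in}

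\section*{Introduction}

The aim of this note is to give a short proof of the theorem of Ein, Erman
and Lazarsfeld \cite{EEL} on the entries of a random Betti table. The idea
is to start from a Koszul complex and to delete its degrees one at a time.
Summed over all choices, each deletion contributes an arithmetic mean of
nearly consecutive integers, and these means are the factors in the
asymptotic formula.

We begin with some background. Ein and Lazarsfeld \cite{ASAV} showed that
for a very positive embedding of a smooth projective variety of dimension
$n$, almost every entry in rows $1,\ldots,n$ of the Betti table is
non-zero. It was conjectured in \cite{EEL} that each of these rows,
suitably rescaled, approaches a Gaussian. The main evidence offered there
was that a table chosen at random has this shape. We refer to
\cite[\S 3]{Survey} for a survey, and to \cite{EY} for a related result on
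random monomial ideals.

The model is as follows. Fix $n\ge 2$, let $r\ge n$, and write
$[r]=\{1,\ldots,r\}$. We consider tables with entries $k_{p,q}$, where
$0\le p\le r-n$ and $1\le q\le n$. A \emph{degree sequence} is a subset
\[
D \ = \ \{d_0<\ldots<d_{r-n}\} \ \subseteq \ [r],
\]
and the corresponding \emph{pure table} $\pi(D)$ is defined by
\begin{equation}\label{Pure.Eqn}
k_{p,q}\big(\pi(D)\big) \ = \
\begin{cases}
\dfrac{(r-n)!}{\prod_{\ell\ne p}|d_\ell-d_p|} & \text{if } d_p=p+q,\\[10pt]
\ 0 & \text{otherwise.}
\end{cases}
\end{equation}
Choose independent coefficients $x_D$ uniformly from $[0,1]$, one for each
degree sequence. Thus $x_r=\{x_D\}$ is a uniformly distributed point of
the cube $\Omega_r=[0,1]^{\binom{r}{n-1}}$. The \emph{random Betti table}
has entries
\[
k_{p,q}(x_r) \ = \ \sum_D \, x_D\cdot k_{p,q}\big(\pi(D)\big).
\]
The definition is motivated by Boij--S\"oderberg theory \cite{ES}, but we
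will need nothing beyond \eqref{Pure.Eqn}.\footnote{In \cite{EEL} the same
pure tables are indexed by the complements $I=[r]\setminus D$. We cite
the results of that paper by their numbers in its arXiv version.}

Throughout we put $s=r-n-p$, and
\[
A_{p,q}(r) \ = \ \frac{1}{2^n}\cdot\binom{r-n}{p}\cdot
\frac{p^{\,q-1}\,s^{\,n-q}}{(q-1)!\,(n-q)!}.
\]
The result in question is \cite[Theorem C]{EEL}:

\begin{theoremalpha}[Ein--Erman--Lazarsfeld]\label{Main.Thm}
Fix $q\in[1,n]$ and $c,\eps>0$. Then
\[
\PP\left(\,\left|\frac{k_{p,q}(x_r)}{A_{p,q}(r)}-1\right|>\eps\right)
\ \lra \ 0 \qquad\text{as } r\to\infty,
\]
uniformly for $cr\le p\le(1-c)r$.
\end{theoremalpha}

The work lies in finding the expected value of $k_{p,q}(x_r)$. The
original proof, which is the only one we know of in the literature, first
rewrites \eqref{Pure.Eqn} in closed form \cite[Lemma 1.2]{EEL}. It then
factors the expected value into two elementary symmetric sums, finds their
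leading terms by a double induction on coincidences among the indices
\cite[Lemma 1.7]{EEL}, and controls the resulting quotients of
polynomials. Here all of these steps are replaced by the observation that
the mean of at least $p+1$ distinct integers from $[1,p+n]$ lies between
$\frac p2+1$ and $\frac p2+n$. In place of the error term in
\cite[Theorem 1.4]{EEL}, one gets explicit inequalities:

\begin{propositionalpha}\label{Mean.Prop}
If $p,s\ge1$, then
\[
\Big(1+\frac{2}{p}\Big)^{q-1}\Big(1+\frac{2}{s}\Big)^{n-q}
\ \le \ \frac{\EE\big(k_{p,q}(x_r)\big)}{A_{p,q}(r)} \ \le \
\Big(1+\frac{2n}{p}\Big)^{q-1}\Big(1+\frac{2n}{s}\Big)^{n-q}.
\]
\end{propositionalpha}

The Gaussian shape of the rows
\cite[Corollaries D and 2.2]{EEL} follows as well.

\begin{corollaryalpha}\label{Gauss.Cor}
Almost surely the following holds. For every $q\in[1,n]$, and every
sequence of integers $\{p_r\}$ such that $(2p_r-r)/\sqrt r$ has a finite
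limit $a$,
\[
\frac{(q-1)!\,(n-q)!\,\sqrt{2\pi r}}{2^{\,r+2-3n}\;r^{\,n-1}}
\cdot k_{p_r,q}(x_r) \ \lra \ e^{-a^2/2}.
\]
\end{corollaryalpha}

Several of the ingredients have earlier sources. The passage from the
expected value to Theorem \ref{Main.Thm}, by means of Chebyshev's
inequality and the fact that the normalized entries of a pure table are at
most $1$, follows \cite{EEL}. So does the device of counting subsets in
all possible orders. The picture of a pure resolution as a Koszul complex
with some terms removed comes from the construction of Eisenbud and
Schreyer \cite{ES}, and Erman \cite{Erman} has compared individual pure
tables with binomial coefficients up to polynomial factors. The effect of
adding or removing one point on a product such as \eqref{Pure.Eqn} is
familiar from Lagrange interpolation \cite{BT}. Finally, the symmetric
sums in \cite{EEL} are Stirling numbers of the first kind, for which
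effective estimates are known by other methods \cite{AD}. What we add is
the deletion argument of Lemma \ref{Deletion.Lemma}, which estimates the
sum of the pure tables directly from their definition.

The note is organized as follows. Theorem \ref{Main.Thm} and Proposition
\ref{Mean.Prop} are proved in \S\ref{Deletion.Section}, which quotes
nothing except Chebyshev's inequality. In \S\ref{Asymptotics.Section} we
treat almost sure convergence and deduce Corollary \ref{Gauss.Cor}. In
\S\ref{Complements.Section} we determine the exact range of validity of
the asymptotic formula, and pose a question.

\numberwithin{equation}{section}

\section{Sums of Pure Tables}\label{Deletion.Section}

This section contains the complete proof of Theorem \ref{Main.Thm}.

Fix $r$, $p$ and $q$, and put $d=p+q$. Let $D\subseteq[r]$ be any set
containing $d$, with $u$ elements below $d$ and $v$ elements above it. We
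call $(u,v)$ the \emph{type} of $D$, and give $D$ the \emph{weight}
\[
w(D) \ = \ \frac{u!\;v!}{\prod_{e\in D\setminus\{d\}}|e-d|}.
\]
A product of $u$ distinct positive integers is at least $u!$, with
equality for $1,\ldots,u$. Therefore
\[
0<w(D)\le 1 \qquad\text{and}\qquad w([r])=1.
\]
The degree sequences with $d_p=p+q$ are exactly the sets of type $(p,s)$.
Writing $\cD$ for the family of these sets, the definition
\eqref{Pure.Eqn} says that
\begin{equation}\label{Entry.Eqn}
k_{p,q}(x_r) \ = \ \binom{r-n}{p}\cdot\sum_{D\in\cD}x_D\,w(D).
\end{equation}

\begin{lemma}\label{Deletion.Lemma}
The total weight $W=\sum_{D\in\cD}w(D)$ satisfies
\[
\Big(\frac p2+1\Big)^{q-1}\Big(\frac s2+1\Big)^{n-q}
\ \le \ (q-1)!\,(n-q)!\;W \ \le \
\Big(\frac p2+n\Big)^{q-1}\Big(\frac s2+n\Big)^{n-q}.
\]
\end{lemma}

\begin{proof}
The set $[r]$ has type $(p+q-1,\,s+n-q)$. Delete from it, one at a time
and in all possible ways, first $q-1$ elements below $d$ and then $n-q$
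elements above $d$. At each stage add up the weights of the resulting
sets, with one term for each sequence of deletions. This total starts at
$1$. It ends at $(q-1)!\,(n-q)!\,W$, since each member of $\cD$ is reached
in $(q-1)!\,(n-q)!$ ways.

Deleting an element $e<d$ from a set $D$ of type $(u,v)$ multiplies its
weight by $(d-e)/u$. Hence
\[
\sum_{e\in D,\ e<d} w\big(D\setminus\{e\}\big) \ = \
w(D)\cdot\big(\text{mean of the $u$ distances } d-e\big).
\]
In each of the first $q-1$ steps these distances are $u\ge p+1$ distinct
integers from $[1,p+n]$. So their mean is at least
$\frac{u+1}{2}\ge\frac p2+1$, and at most
$p+n-\frac{u-1}{2}\le\frac p2+n$. Each of these steps therefore multiplies
the total by a factor between $\frac p2+1$ and $\frac p2+n$. In the same
way, each of the last $n-q$ steps multiplies it by a factor between
$\frac s2+1$ and $\frac s2+n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Mean.Prop} and Theorem
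\ref{Main.Thm}]
Assume that $m=\min(p,s)\ge1$. By \eqref{Entry.Eqn} we have
$k_{p,q}(x_r)/A_{p,q}(r)=\lambda Z$, where
\[
\lambda \ = \ \frac{(q-1)!\,(n-q)!\;W}{(p/2)^{q-1}\,(s/2)^{n-q}}
\qquad\text{and}\qquad
Z \ = \ \frac2W\sum_{D\in\cD}x_D\,w(D).
\]
The $x_D$ are independent, with mean $\frac12$ and variance $\frac1{12}$,
and $w(D)\le1$. Thus
\begin{equation}\label{Variance.Eqn}
\EE(Z)=1, \qquad
\Var(Z) \ = \ \frac{1}{3W^2}\sum_{D\in\cD}w(D)^2 \ \le \ \frac1{3W}.
\end{equation}
The ratio in Proposition \ref{Mean.Prop} is therefore $\lambda$, and the
Proposition is just the Lemma. In particular
\begin{equation}\label{Bounds.Eqn}
1\ \le\ \lambda\ \le\ \Big(1+\frac{2n}{m}\Big)^{n-1},
\qquad W\ \ge\ \frac{(m/2)^{n-1}}{(n-1)!}.
\end{equation}
Once $m$ is large in terms of $n$ and $\eps$, we have
$\lambda\le1+\frac\eps2$, and Chebyshev's inequality gives
\[
\PP\big(|\lambda Z-1|>\eps\big) \ \le \
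\PP\big(\lambda\,|Z-1|>\tfrac\eps2\big) \ \le \
\frac{4\lambda^2}{3\eps^2\,W} \ \le \ \frac{C}{m^{n-1}},
\]
with $C$ depending only on $n$ and $\eps$. Since $m\ge cr-n$ when
$cr\le p\le(1-c)r$, the Theorem is proved.
\end{proof}

\begin{example}
Take $r=7$, $n=3$ and $(p,q)=(1,3)$, so that $d=4$ and two of the degrees
$1,2,3$ are to be deleted. Removing $1$, $2$ or $3$ from $[7]$ leaves a
set of weight $1$, $\frac23$ or $\frac13$. The mean distance from $4$ to
the two remaining smaller degrees is then $\frac32$, $2$ or $\frac52$. So
the total after two steps is $\frac32+\frac43+\frac56=\frac{11}{3}$. This
is indeed $2!\,W$, as the three members of $\cD$ have weights
$1,\frac12,\frac13$. \qed
\end{example}

\section{Almost Sure Asymptotics}\label{Asymptotics.Section}

Here we show that the convergence in Theorem \ref{Main.Thm} holds almost
surely, and then prove Corollary \ref{Gauss.Cor}.

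For this the points $x_r\in\Omega_r$ must be defined on a common
probability space. In \cite[\S2]{EEL} one coefficient is chosen for each
$(n-1)$-element set $I$ of positive integers, and it serves as
$x_{[r]\setminus I}$ for every $r\ge\max I$. Any other joint distribution
will do equally well, provided that each $x_r$ is uniform on $\Omega_r$.

\begin{theorem}\label{AS.Thm}
Almost surely, for every $0<c<\frac12$ and every $q\in[1,n]$,
\[
\max_{cr\le p\le(1-c)r}\
\left|\frac{k_{p,q}(x_r)}{A_{p,q}(r)}-1\right| \ \lra \ 0
\qquad\text{as } r\to\infty.
\]
\end{theorem}

\noi For a single sequence $\{p_r\}$ this is \cite[Theorem 2.1]{EEL},
where a proof is sketched and the case $n=2$ calls for a separate
argument.

\begin{proof}
Hoeffding's inequality \cite[Theorem 2]{Hoeffding} states that if the
$Y_i$ are finitely many independent random variables with
$0\le Y_i\le b_i$, then for $t>0$
\[
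\PP\Big(\big|\textstyle\sum(Y_i-\EE Y_i)\big|\ge t\Big) \ \le \
2\exp\big(-2t^2/\textstyle\sum b_i^2\big).
\]
Apply this to the variables $x_D\,w(D)$, with $t=\delta W/2$. Since
$\sum w(D)^2\le W$, we find that
\[
\PP\big(|Z-1|\ge\delta\big) \ \le \ 2e^{-\delta^2W/2}.
\]
Fix $c$ and $\delta>0$. By \eqref{Bounds.Eqn} there is a constant
$\gamma>0$ such that $W\ge\gamma r$ throughout the stated range of $p$
when $r$ is large. There are at most $nr$ pairs $(p,q)$, and
$\sum_r nr\,e^{-\delta^2\gamma r/2}<\infty$. By the Borel--Cantelli lemma,
it is almost surely true that for all large $r$ one has $|Z-1|<\delta$ for
all $(p,q)$ in the range. Moreover $\lambda\to1$ uniformly there, again by
\eqref{Bounds.Eqn}. It remains to let $c$ and $\delta$ run through
sequences tending to $0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Gauss.Cor}]
Put $N=r-n$, so that $(2p_r-N)/\sqrt N\to a$. Under this hypothesis the
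local de Moivre--Laplace theorem \cite[Theorem 3.1.2]{Durrett} asserts
that
\[
\binom{N}{p_r} \ \sim \ \frac{2^{N+1}}{\sqrt{2\pi N}}\cdot e^{-a^2/2}.
\]
Both $p_r$ and $N-p_r$ are asymptotic to $r/2$, and so
\[
A_{p_r,q}(r) \ \sim \
\frac{2^{\,r+2-3n}\;r^{\,n-1}}{(q-1)!\,(n-q)!\,\sqrt{2\pi r}}
\cdot e^{-a^2/2}.
\]
Now apply Theorem \ref{AS.Thm} with $c=\frac14$.
\end{proof}

\section{Complements and a Question}\label{Complements.Section}

We end with the behavior near the ends of a row, and with a problem that
our method does not settle.

\subsection{The range of validity}
The proof of Theorem \ref{Main.Thm} used only that $p$ and $s$ are large.
In fact the two-sided bound in Proposition \ref{Mean.Prop} tells us
exactly when the formula holds.

\begin{proposition}
Fix $q\in[1,n]$, let $0<p_r<r-n$, and put $s_r=r-n-p_r$. Then
$k_{p_r,q}(x_r)/A_{p_r,q}(r)\to1$ in probability if and only if both of
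the following hold:
\begin{enumerate}
\item[(i)] $q=1$ or $p_r\to\infty$;
\item[(ii)] $q=n$ or $s_r\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (i) and (ii). Then $\lambda\to1$ by Proposition \ref{Mean.Prop}. At
least one of $q-1$ and $n-q$ is positive, so $W\to\infty$ by Lemma
\ref{Deletion.Lemma}. Hence $Z\to1$ in probability by
\eqref{Variance.Eqn}.

If (i) or (ii) fails, then Proposition \ref{Mean.Prop} yields $\eta>0$
such that $\lambda\ge1+\eta$ for infinitely many $r$. The symmetry
$x_D\mapsto1-x_D$ of $\Omega_r$ takes $Z$ to $2-Z$, and so
$\PP(Z\ge1)\ge\frac12$. For these $r$ we therefore have
$\lambda Z\ge1+\eta$ with probability at least $\frac12$.
\end{proof}

\subsection{Another measure}
When $n\ge3$ and $r$ is large the pure tables are linearly dependent, so
that different coefficient vectors can give the same table (compare
\cite[Remark 1.3]{EEL}). One might prefer to sample the tables themselves.
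The independence used in \eqref{Variance.Eqn} is then lost, and we do not
know what happens.

\begin{problem}
Let $n\ge3$, and choose a table uniformly from the convex hull of the
$\pi(D)$. Do its rows, suitably rescaled, become Gaussian as
$r\to\infty$?
\end{problem}

\end{document}
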